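\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hn}{\mathcal H_n}
\newcommand{\Mn}{\mathcal M_n}

\begin{document}

\title[Inflating squared exponential credible sets]{By how much must credible sets from squared exponential Gaussian process priors be inflated?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{credible set, frequentist coverage, squared exponential kernel, marginal likelihood, sharp constants}

\begin{abstract}
We find the inflation needed by $L_2$-credible balls in the Gaussian white noise model when a squared exponential prior is tuned by empirical or hierarchical Bayes. We treat the exact kernel on $[0,1]^d$ as well as the series approximation of Hadji and Szab\'o, and the amplitude may be learned together with the length scale. First we show that every function of Sobolev smoothness exactly $\beta\in(0,\infty)$ has coverage with limit inferior zero if the radius is multiplied by $c\sqrt{\log n}$ with $c<c_\beta$. No self-similarity is assumed. For the exact kernel $c_\beta^2=2d/((d+2)(2\beta+d))$, and this constant is optimal. Then we determine the exact constants at which coverage begins and becomes uniform on the self-similar class of Hadji and Szab\'o, and reduce the inflation for polished tail signals to the optimal order $\sqrt{\log n}$. Finally we correct the estimated length scale so as to obtain coverage with a radius of exactly minimax order.
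\end{abstract}

\maketitle

\section{Introduction}

A Gaussian process posterior gives an estimate of an unknown function together with a statement about its accuracy. A common default is the squared exponential covariance kernel, with length scale and amplitude learned from the data through the marginal likelihood \cite{RW}. We write this kernel as
\begin{equation}\label{eq:kernel}
K(s,t)=b\exp\{-\pi a^{2/d}|s-t|^2\},\qquad s,t\in T=[0,1]^d,
\end{equation}
so that $b$ is the amplitude and $a^{-1/d}$ is proportional to the length scale. We suppose that the data come from a fixed function $f_0$ and ask whether the credible sets contain it.

Recovery of $f_0$ is well understood. Suitably rescaled squared exponential priors attain minimax rates up to logarithmic factors, and a prior on the scale makes them adaptive \cite{VZ07,VZ09}. For the related heat kernel priors, Castillo, Kerkyacharian and Picard \cite{CKP} proved that a logarithmic loss really occurs.

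Coverage is more delicate, since no confidence ball can be both honest and adaptive over a wide range of smoothness classes \cite{RV}. Positive results therefore restrict the signal, for instance by self-similarity or by the polished tail condition of Szab\'o, van der Vaart and van Zanten \cite{SVZ}; see also \cite{SV}. For sieve priors Rousseau and Szab\'o \cite{RS} showed that an inflation of order $\sqrt{\log n}$ suffices under a polished tail condition, and that it is needed for certain signals in regression. They traced this to a penalty of BIC type in the marginal likelihood. For the squared exponential kernel with noiseless data we refer to \cite{KO,PK}.

The work closest to ours is that of Hadji and Szab\'o \cite{HS}. They replace \eqref{eq:kernel} by a series prior with variances $a^{-1}e^{-i/a}$ in a fixed basis. Their main theorem says that the empirical Bayes credible ball, inflated by $o(\sqrt{\log n})$, misses signals whose coefficients all satisfy $m\le i^{1+2\beta}f_{0,i}^2\le M$. They also show that inflation by a multiple of $\log n$ covers polished tail signals. This leaves open whether the failure occurs for the kernel itself, how far it reaches beyond these special signals, and what the correct inflation is.

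We answer these three questions. The failure occurs for the exact kernel in every dimension, whether or not the amplitude is learned. It affects every function of positive and finite smoothness. The correct inflation is of order $\sqrt{\log n}$, and we compute the constants. The main step is to compare the optimized marginal likelihood at two nearby noise levels. Its growth bounds the bias from below, and this requires no knowledge of the eigenfunctions of the kernel. The device is a pointwise relative of the identity of Guo, Shamai and Verd\'u \cite{GSV} between mutual information and mean squared error.

Section \ref{sec:model} describes the model and the priors. Section \ref{sec:uq} gives the size of the credible sets, then the negative results, then the positive ones. Examples follow in Section \ref{sec:examples} and a discussion in Section \ref{sec:discussion}. The proofs are in the Appendix.

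\section{Main results}

\subsection{Model description}\label{sec:model}
We observe
\[
Y=f_0+n^{-1/2}Z,
\]
where $f_0\in L_2(T)$, $n\in\mathbb N$ and $Z$ is Gaussian white noise on $T$. Probability and expectation are denoted by $P_0$ and $E_0$, and $\|\cdot\|$ is the $L_2$-norm. For $\theta=(a,b)$ we consider two centered Gaussian priors $\Pi_\theta$, with covariance operator $K_\theta$.
\begin{itemize}
\item[(K)] The process with the kernel \eqref{eq:kernel}. We put $p=2/d$.
\item[(S)] The series $\sum_{i\ge1}f_i\psi_i$, for a fixed orthonormal basis $(\psi_i)$ and independent $f_i\sim N(0,ba^{-1}e^{-i/a})$. We put $d=p=1$. For $b=1$ this is the prior of \cite{HS}.
\end{itemize}

The following notation lets us treat them together. For (K), let $\mu$ be Lebesgue measure on $\mathbb R^d$ and $\nu(\xi)$ the volume of a ball of radius $|\xi|$. Let $\mathcal Ff(\xi)=\int f(t)e^{-2\pi i\xi\cdot t}dt$, and let $Uu$ be the restriction of $\mathcal F^{-1}u$ to $T$. For (S), let $\mu$ be counting measure on $\mathbb N$, $\nu(i)=i$ and $Uu=\sum_iu_i\psi_i$. In both cases $U^*$ is an isometry from $L_2(T)$ into $L_2(\mu)$, and
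\begin{equation}\label{eq:spectral}
K_\theta=U\lambda_\theta(\nu)U^*,\qquad
\lambda_\theta(x)=\frac ba\exp\{-(gx/a)^p\},\qquad g=\Gamma(1+1/p).
\end{equation}
For (K) this is the formula for the Fourier transform of a Gaussian. It is not a diagonalization, because $U$ is not injective.

The tail and the Sobolev norms of a function are
\[
\tau_f(x)=\int_{\nu>x}|U^*f|^2d\mu,\qquad
\|f\|_{H^s}=\inf\{\|(1+\nu)^{s/d}u\|:Uu=f\}.
\]
Thus $\tau_f(x)=\sum_{i>x}f_i^2$ for (S), while for (K) the space $H^s$ is the usual Sobolev space on the cube, without boundary conditions. The \emph{smoothness} of $f$ is $\beta(f)=\sup\{s\ge0:f\in H^s\}$. To $\beta\in(0,\infty)$ we attach the constants
\[
\sigma=\frac{2\beta}d,\qquad \gamma=\frac1{1+\sigma},\qquad
\kappa=\frac p{p+1},\qquad c_\beta=\sqrt{\kappa\gamma}.
\]
Explicitly,
\[
c_\beta^2=\frac{2d}{(d+2)(2\beta+d)}\quad\text{for (K)},\qquad
c_\beta^2=\frac1{2(2\beta+1)}\quad\text{for (S)}.
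\]

For (K), a \emph{cut-off} is a function $\chi:\mathbb R^d\to[0,1]$ supported in $T$ with
\begin{equation}\label{eq:cutoff}
|\mathcal F\chi(\xi)|\le Ce^{-c|\xi|^{1/2}}
\end{equation}
for some $c,C>0$. Bump functions of Gevrey order two satisfy \eqref{eq:cutoff}. They can be chosen equal to one on a compact set and supported in any given neighbourhood of it \cite[Section 1.4]{Hor}. A class of signals is \emph{interior} if its members vanish outside one compact subset of $(0,1)^d$. For (S), the only cut-off is $\chi=1$ and every class counts as interior.

\subsection{Uncertainty quantification}\label{sec:uq}
Put $S_\theta=nK_\theta(1+nK_\theta)^{-1}$. The posterior $\Pi_\theta(\cdot|Y)$ is Gaussian with mean $\hat f_\theta=S_\theta Y$ and covariance $S_\theta/n$. The marginal log-likelihood is
\[
\ell_n(\theta)=\tfrac n2\langle Y,S_\theta Y\rangle-\tfrac12\log\det(1+nK_\theta).
\]
The hyper-parameter ranges over
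\[
\Hn=[1,A_n]\times\{1\}\qquad\text{or}\qquad\Hn=[1,A_n]\times[1/n,n],
\]
according as the amplitude is fixed or learned. Here $A_n$ is nondecreasing, $A_n=o(n)$ and $\log A_n/\log n\to1$; an example is $n/\log n$.

The empirical Bayes posterior plugs in a maximizer $\hat\theta_n=(\hat a_n,\hat b_n)$ of $\ell_n$ over $\Hn$, the MMLE. The hierarchical posterior uses a hyper-prior $\varpi$ on $\Hn$, on which we impose only a lower bound.

\begin{assumption}\label{ass}
There is $c_0>0$ such that, for large $n$, all $\theta=(a,b)\in\Hn$ and all $0<\varepsilon\le1$,
\[
\varpi(\theta':|\theta'-\theta|\le\varepsilon)\ge\varepsilon^2n^{-c_0}e^{-c_0a}.
\]
\end{assumption}

One may take a truncated gamma or inverse gamma law for $a$ and, independently, a log-uniform or truncated Cauchy law for $b$.

For either procedure let $\hat f$ be the posterior mean. Fix $\alpha\in(0,1)$, let $r_\alpha$ be the radius of the ball around $\hat f$ with posterior mass $1-\alpha$, and set
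\[
\hat C_n(L)=\{f:\|f-\hat f\|\le Lr_\alpha\}.
\]
\emph{Unless stated otherwise, each result holds for both priors, both choices of $\Hn$ and both procedures.}

We begin by comparing the radius with the actual error. Say that a class $\Theta$ has \emph{exact order $\beta$} if there are a constant $C$ and a cut-off $\chi$ such that each $f\in\Theta$ can be written as $f=Uu$ with
\begin{equation}\label{eq:order}
\|u1_{\nu>x}\|^2\le C(1+x)^{-\sigma}\quad(x\ge0),\qquad
\tau_{\chi f}(x)\ge x^{-\sigma}/C\quad(x\ge C).
\end{equation}
For (S) this just says that $\sum_{i>x}f_i^2\asymp x^{-2\beta}$. For (K) the signals may be rough up to the boundary.

\begin{proposition}\label{prop:size}
On a class of exact order $\beta$, with probability tending to one uniformly,
\[
r_\alpha\asymp n^{-\frac\beta{2\beta+d}}(\log n)^{-\frac d{4\beta+2d}},\qquad
\|\hat f-f_0\|\asymp\Big(\frac{\log n}n\Big)^{\frac\beta{2\beta+d}}\asymp r_\alpha\sqrt{\log n}.
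\]
\end{proposition}
\begin{proof}See Appendix \ref{app:selfsim}.\end{proof}

\subsubsection{Coverage of credible sets - negative results}
Our main theorem assumes nothing about the signal beyond the value of its smoothness.

\begin{theorem}\label{thm:main}
Let $f_0\in L_2(T)$ have smoothness $\beta\in(0,\infty)$. If $\limsup_nL_n/\sqrt{\log n}<c_\beta$, then
\[
\liminf_{n\to\infty}P_0\big(f_0\in\hat C_n(L_n)\big)=0.
\]
\end{theorem}
\begin{proof}See Appendix \ref{app:main}.\end{proof}

For every $\beta$ and $d$ the constant $c_\beta$ is the largest possible, by Theorem \ref{thm:sspos} and Section \ref{sec:examples}.

The limit inferior cannot in general be replaced by a limit. To see this, take the empirical Bayes procedure of \cite{HS} and any $L_n\to\infty$. By \cite[Theorem 2.3]{HS}, a signal with finitely many nonzero coefficients lies in $\hat C_n(L_n/2)$ with probability tending to one. Given $i_1<\dots<i_k$, choose $n_k\ge k$ at which this probability exceeds $1-1/k$ for $\sum_{j\le k}i_j^{-\beta}\psi_{i_j}$. By continuity in total variation, all signals close enough to this sum lie in $\hat C_{n_k}(L_{n_k})$ with probability above $1-2/k$. If the $i_j$ grow fast enough, then $\sum_ji_j^{-\beta}\psi_{i_j}$ has smoothness $\beta$ and is covered along $(n_k)$.

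Under self-similarity the failure occurs along the whole sequence. Call a bounded interior class $\Theta\subset L_2(T)$ \emph{$(\beta,m,M)$-self-similar}, where $0<m\le M$, if for each $t>1$, uniformly in $f\in\Theta$ as $x\to\infty$,
\begin{equation}\label{eq:selfsim}
m-o(1)\le\frac{\tau_f(x)-\tau_f(tx)}{\int_x^{tx}y^{-1-\sigma}dy}\le M+o(1).
\end{equation}
Summing over dyadic blocks shows that such a class has exact order $\beta$. For (S) an example is the class of \cite{HS},
\[
\Theta_s^\beta(m,M)=\{f:m\le i^{1+2\beta}f_i^2\le M\text{ for all }i\}.
\]
Define
\[
\underline c^{\,2}=\frac mM\,c_\beta^2,\qquad
\overline c^{\,2}=c_\beta^2+\kappa\big\{(M/m)^\gamma-1\big\}.
\]

\begin{theorem}\label{thm:ssneg}
If $\Theta$ is $(\beta,m,M)$-self-similar and $\limsup_nL_n/\sqrt{\log n}<\underline c$, then
\[
\sup_{f_0\in\Theta}P_0\big(f_0\in\hat C_n(L_n)\big)\to0.
\]
For {\rm(S)} and $\Theta=\Theta_s^\beta(m,M)$, this supremum tends to one if $\liminf_nL_n/\sqrt{\log n}>\underline c$.
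\end{theorem}
\begin{proof}See Appendix \ref{app:selfsim}.\end{proof}

This is the sharp form of \cite[Theorem 2.2]{HS}. If the inflation is constant, then even infinite differentiability does not guarantee coverage. The signal has to lie in a Gevrey class, in the following sense.

\begin{theorem}\label{thm:gevrey}
Suppose that $\beta(f_0)>0$ and $\liminf_nP_0(f_0\in\hat C_n(L))>0$ for a constant $L$. Then there is $\delta>0$ such that $\tau_{\chi f_0}(x)=O(e^{-x^\delta})$ for every cut-off $\chi$.
\end{theorem}
\begin{proof}See Appendix \ref{app:main}.\end{proof}

\subsubsection{Coverage of credible sets - positive results}
The counterpart of Theorem \ref{thm:ssneg} is also sharp.

\begin{theorem}\label{thm:sspos}
If $\Theta$ is $(\beta,m,M)$-self-similar and $\liminf_nL_n/\sqrt{\log n}>\overline c$, then
\[
\inf_{f_0\in\Theta}P_0\big(f_0\in\hat C_n(L_n)\big)\to1.
\]
For {\rm(S)} and $\Theta=\Theta_s^\beta(m,M)$, this infimum tends to zero if $\limsup_nL_n/\sqrt{\log n}<\overline c$.
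\end{theorem}
\begin{proof}See Appendix \ref{app:selfsim}.\end{proof}

When $m=M$ we have $\underline c=\overline c=c_\beta$, so the coverage jumps from zero to one at $L_n=c_\beta\sqrt{\log n}$.

Next we turn to the polished tail condition of \cite{SVZ}. Up to a change of constants it reads
\begin{equation}\label{eq:pt}
\tau_f(x)\le L_0\{\tau_f(x)-\tau_f(\rho x)\}\qquad(x\ge x_0),
\end{equation}
with fixed $L_0,\rho,x_0>1$.

\begin{theorem}\label{thm:pt}
Let $\Theta$ be a bounded interior class satisfying \eqref{eq:pt}. Except for the prior {\rm(S)} with fixed amplitude, assume also that $\tau_f(x)\ge x^{-K}$ for some $K$, all $f\in\Theta$ and all $x\ge x_0$. Then there is a constant $L$ such that
\[
\inf_{f_0\in\Theta}P_0\big(f_0\in\hat C_n(L\sqrt{\log n})\big)\to1.
\]
\end{theorem}
\begin{proof}See Appendix \ref{app:pt}.\end{proof}

For the prior of \cite{HS} this replaces the factor $\log n$ in their Theorem 2.4 by $\sqrt{\log n}$, on the same class of signals. By Theorem \ref{thm:ssneg} no smaller order is possible.

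Instead of enlarging the ball one can undersmooth. Hadji and Szab\'o proposed multiplying $\hat a_n$ by $\log n$, which yields a radius of order $(\log n/n)^{\beta/(2\beta+1)}$. A data-driven power of the logarithm removes this loss. For a constant $t\ge1$ let
\[
\tilde a_n=t\,\hat a_n(\log n)^{\log\hat a_n/\log n}.
\]

\begin{theorem}\label{thm:mod}
Let $\Theta$ have exact order $\beta$, and build the credible ball from $\Pi_{(\tilde a_n,1)}(\cdot|Y)$. There is a constant $C$, not depending on $t$, such that with probability tending to one uniformly over $\Theta$,
\[
f_0\in\hat C_n(1+Ct^{-1/2})\qquad\text{and}\qquad r_\alpha\asymp n^{-\beta/(2\beta+d)}.
\]
\end{theorem}
\begin{proof}See Appendix \ref{app:mod}.\end{proof}

\section{Examples}\label{sec:examples}

A single interior signal with $\tau_{f_0}(x)\sim Cx^{-\sigma}$ has smoothness $\beta$ and satisfies \eqref{eq:selfsim} with $m=M=C\sigma$. Its coverage therefore jumps at $c_\beta\sqrt{\log n}$.

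For (S) this applies to $f_{0,i}=i^{-1/2-\beta}$. It also applies to $f_{0,i}=i^{-3/2}\sin i$, which is used in the simulations of \cite{HS} but lies outside the scope of their negative theorem. Here $\tau_{f_0}(x)\sim x^{-2}/4$, and the threshold is $\sqrt{(\log n)/6}$.

For (K) with $d=1$, the indicator of a nondegenerate closed interval in $(0,1)$ has $\tau_{f_0}(x)\sim2/(\pi^2x)$. Its threshold is $\sqrt{(\log n)/3}$.

For (K) with arbitrary $\beta$ and $d$, translate $\mathcal F^{-1}\big[(1+|\xi|^2)^{-(2\beta+d)/4}\big]$ to the centre of the cube. Multiply it by a cut-off that equals one at the centre and vanishes near the boundary. On the Fourier side this is a convolution with a rapidly decreasing function of integral one. Hence $|\mathcal Ff_0(\xi)|\sim|\xi|^{-\beta-d/2}$ and $\tau_{f_0}(x)\sim Cx^{-\sigma}$. This shows that the constant in Theorem \ref{thm:main} is always optimal.

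\section{Discussion}\label{sec:discussion}

The proofs explain the constant. Let $N$ be the effective number of parameters. The marginal likelihood charges about $\kappa\log(n/N)$ for each of them, whereas the squared radius is only $N/n$. For a polynomial tail the selected $N$ leaves a squared bias of about $\kappa N\log N/n$. The critical inflation is therefore $\sqrt{\kappa\log N}$, with $N=n^{\gamma+o(1)}$. Learning the amplitude cannot lower the charge to first order, because a very small amplitude is incompatible with the low frequencies of the signal.

Our results concern $L_2$-balls in white noise; regression, classification and credible bands are not treated. For the exact kernel, Theorems \ref{thm:ssneg}, \ref{thm:sspos} and \ref{thm:pt} require the signal to vanish near the boundary, while the other results do not. Finally, the squared bias exceeds the variance only by a logarithmic factor. The constants are thus asymptotic, and should not be used to calibrate credible sets at moderate $n$.

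\appendix

\section{Some properties of the marginal likelihood}

In the Appendix $f_0$ and $\theta\in\Hn$ may depend on $n$, with $\|f_0\|$ bounded, and $n$ may run through any infinite set of integers. Uniform statements follow by considering arbitrary such sequences. Constants $c,C$ may change between occurrences. As in \cite{SV}, we split the likelihood into a deterministic criterion and a uniformly small remainder.

\subsection{Deterministic bounds}
Put $R_\theta=1-S_\theta$ and
\begin{align*}
N_n(\theta)&=\tr S_\theta,& D_n(\theta)&=\log\det(1+nK_\theta),\\
B_n(\theta)&=n\|R_\theta f_0\|^2,& Q_n(\theta)&=n\langle f_0,R_\theta f_0\rangle,\\
F_n(\theta)&=Q_n(\theta)+D_n(\theta),& \phi_n&=\min_{\theta\in\Hn}F_n(\theta).
\end{align*}
We omit the arguments when they are clear. Note that $N\le D$ and $B\le Q$. The ridge regression identity gives
\begin{equation}\label{eq:var}
Q_n(\theta)=\min_v\Big\{n\|f_0-Uv\|^2+\int\frac{|v|^2}{\lambda_\theta(\nu)}\,d\mu\Big\}.
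\end{equation}
The minimizer is $v=n\lambda_\theta(\nu)U^*R_\theta f_0$. It satisfies $Uv=S_\theta f_0$, so the first term then equals $B$.

Let $\Lambda=\log(nb/a)\le2\log n$. For $\Lambda>0$ let $I=a\Lambda^{1/p}/g$, so that
\begin{equation}\label{eq:profile}
n\lambda_\theta(x)=\exp\{\Lambda(1-(x/I)^p)\}.
\end{equation}
Since $\|nK_\theta\|\le e^\Lambda$, we always have
\begin{equation}\label{eq:Qlow}
Q\ge n\|f_0\|^2/(1+e^\Lambda).
\end{equation}
Set $\omega_n=(\log n)^{2d+2}$ for (K) and $\omega_n=0$ for (S).

\begin{lemma}\label{lem:trace}
If $\Lambda\to\infty$, then
\begin{gather*}
(1-o(1))I\le N\le(1+o(1))I+\omega_n,\\
(1-o(1))\kappa I\Lambda\le D\le(1+o(1))\kappa I\Lambda+\omega_n.
\end{gather*}
\end{lemma}
\begin{proof}See Appendix \ref{app:tech}.\end{proof}

The next two lemmas relate $Q$ and $B$ to the tail of the signal. For $\sigma>0$ and $\gamma=1/(1+\sigma)$ write
\[
k_n=\Big(\frac n{\kappa(1-\gamma)\log n}\Big)^\gamma,\qquad
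\Psi_n=nk_n^{-\sigma}=\kappa(1-\gamma)k_n\log n.
\]

\begin{lemma}\label{lem:upper}
Let $f_0=Uu$ with $\|u1_{\nu>x}\|^2\le C(1+x)^{-\sigma}$ for all $x\ge0$. If $\theta=(a,1)$ with $a=n^{\gamma+o(1)}$, then for each fixed $\delta\in(0,1)$,
\[
Q_n(\theta)\le n\|u1_{\nu>(1-\delta)I}\|^2+O(a).
\]
Moreover, $\phi_n\le n\|u1_{\nu>yk_n}\|^2+(y+o(1))\Psi_n$ for each fixed $y>0$. In particular $\phi_n\lesssim\Psi_n$.
\end{lemma}
\begin{proof}
Use $v=u1_{\nu\le(1-\delta)I}$ in \eqref{eq:var}. On $\{\nu\le a\}$ we have $1/\lambda_\theta\le Ca$, so this region contributes $O(a)$ to the integral. Since $\Lambda\sim(1-\gamma)\log n$, \eqref{eq:profile} gives $1/\lambda_\theta\le n^{1-\varepsilon}$ on $\{a<\nu\le(1-\delta)I\}$, for some $\varepsilon>0$. That region contributes at most $Cn^{1-\varepsilon}a^{-\sigma}=n^{\gamma-\varepsilon+o(1)}=o(a)$.

For the second claim take $\delta<1/2$ and choose $a$ with $I\sim yk_n/(1-2\delta)$. Then $a=n^{\gamma+o(1)}\le A_n$ and $a=o(\Psi_n)$. Lemma \ref{lem:trace} gives $D\sim y\Psi_n/(1-2\delta)$. Add the bound on $Q$ and let $\delta\downarrow0$.
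\end{proof}

\begin{lemma}\label{lem:lower}
Fix a cut-off $\chi$ and $\delta>0$. Uniformly in $\theta\in\Hn$ and $x\ge\omega_n$,
\[
\sqrt{n\tau_{\chi f_0}((1+\delta)x)}\le\sqrt B+\sqrt Q\,\big(\sqrt{n\lambda_\theta(x)}+o(1)\big).
\]
\end{lemma}
\begin{proof}
Split the minimizer in \eqref{eq:var} as $v=v_1+v_2$, with $v_1=v1_{\nu\le x}$. Then $\|v_2\|^2\le\lambda_\theta(x)Q$ and $\|v_1\|^2\le nQ$. For (S) the triangle inequality finishes the proof. For (K) write
\[
\chi f_0=\chi(f_0-Uv)+\chi\mathcal F^{-1}v_2+\chi\mathcal F^{-1}v_1.
\]
The first two terms have norms at most $\sqrt{B/n}$ and $\sqrt{\lambda_\theta(x)Q}$. The third has Fourier transform $\mathcal F\chi*v_1$. The sets $\{\nu\le x\}$ and $\{\nu>(1+\delta)x\}$ are at distance $cx^{1/d}$. By Young's inequality and \eqref{eq:cutoff}, the norm of this convolution on the latter set is at most $C\sqrt{nQ}\exp(-cx^{1/(2d)})$. For $x\ge\omega_n$ this is $o(1)\sqrt{Q/n}$.
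\end{proof}

Call the sequence of signals \emph{admissible} if
\begin{itemize}
\item[(a)] the prior is (S) with fixed amplitude, or
\item[(b)] $\|f_0\|\gtrsim1$ and $\phi_n\ge(\log n)^{2d+3}$ for large $n$.
\end{itemize}

\begin{lemma}\label{lem:adm}
{\rm(i)} For an admissible sequence, $a+N+\log n=o(F)$ uniformly on $\Hn$.

{\rm(ii)} Assume {\rm(a)} or $\|f_0\|\gtrsim1$. If $F_n(\theta)\le n^{\gamma+o(1)}$ for some $\gamma<1$, then
\[
\Lambda\ge(1-\gamma-o(1))\log n\qquad\text{and}\qquad a\lesssim I\lesssim F/\log n.
\]
\end{lemma}
\begin{proof}
(i) In case (a), $\Lambda\ge\log(n/A_n)\to\infty$. By Lemma \ref{lem:trace}, $a+N\lesssim I=o(D)$ and $D\gtrsim a\log^2(n/a)\ge\log^2n$. In case (b), pass to a subsequence on which $\Lambda\to\infty$ or $\Lambda$ is bounded above. In the first situation $a+N\lesssim I+\omega_n=o(F)$. In the second, $N\le n\tr K_\theta\le nb=ae^\Lambda=o(n)$, whereas $F\gtrsim n$ by \eqref{eq:Qlow}.

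(ii) The bound on $\Lambda$ follows from $a\lesssim F$ in case (a), and from \eqref{eq:Qlow} otherwise. The rest follows from Lemma \ref{lem:trace}.
\end{proof}

\subsection{Reduction to the deterministic criterion}
For a sufficiently large constant $C_*$ define
\begin{gather*}
\Delta_n=C_*\Big(\sqrt{\phi_n\log n}+\sup\{a+N_n(\theta):F_n(\theta)\le2\phi_n\}\Big),\\
\Mn=\{\theta\in\Hn:F_n(\theta)\le\phi_n+\Delta_n\},\qquad
w_n=\phi_n^{1/3}(\log n)^{1/6}.
\end{gather*}
For an admissible sequence, Lemma \ref{lem:adm}(i) gives
\begin{equation}\label{eq:small}
\Delta_n=o(\phi_n),\qquad \log n\ll\sqrt{\phi_n\log n}\ll w_n^2\ll\phi_n.
\end{equation}

\begin{proposition}\label{prop:red}
For an admissible sequence and either procedure, with probability tending to one there are $\theta_1,\theta_2\in\Mn$ such that
\begin{gather}
\Big|\sqrt n\|\hat f-f_0\|-\sqrt{B_n(\theta_j)}\Big|\le\sqrt{N_n(\theta_j)}+w_n,\qquad j=1,2,\label{eq:red1}\\
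\sqrt{N_n(\theta_2)}-C\le\sqrt n\,r_\alpha\le\sqrt{N_n(\theta_1)}+w_n.\label{eq:red2}
\end{gather}
\end{proposition}
\begin{proof}
Let
\[
\mathbb W(\theta)=\sqrt n\langle Z,R_\theta f_0\rangle,\qquad
\mathbb V(\theta)=\langle Z,S_\theta Z\rangle-N_n(\theta).
\]
Expanding the quadratic form shows that $-2\ell_n=F-N+2\mathbb W-\mathbb V$, up to a term free of $\theta$. We work on the event $\mathcal E_n$ of Lemma \ref{lem:noise}. On it, for all $\theta\in\Hn$,
\begin{equation}\label{eq:noise}
|\mathbb W|+|\mathbb V|\le C\sqrt{F\log n},\qquad
\|S_\theta Z\|\le\sqrt N+C\sqrt{\log n}.
\end{equation}
Let $\theta^*=(a^*,b^*)$ minimize $F_n$. Given $C_1$, we claim that for $C_*$ large enough
\begin{equation}\label{eq:level}
\ell_n(\theta)\ge\ell_n(\theta^*)-C_1(a^*+\log n)\quad\Longrightarrow\quad\theta\in\Mn.
\end{equation}
Indeed, the hypothesis implies
\[
F_n(\theta)-N_n(\theta)-C\sqrt{F_n(\theta)\log n}\le\phi_n+C\sqrt{\phi_n\log n}+2C_1(a^*+\log n).
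\]
By Lemma \ref{lem:adm}(i) the left side is $(1-o(1))F_n(\theta)$ and the right side is $(1+o(1))\phi_n$. Hence $F_n(\theta)\le2\phi_n$, and substituting this in the display proves the claim. In particular $\hat\theta_n\in\Mn$.

Since $\sqrt n(\hat f_\theta-f_0)=S_\theta Z-\sqrt nR_\theta f_0$, \eqref{eq:small} and \eqref{eq:noise} give
\begin{equation}\label{eq:fixed1}
\big|\sqrt n\|\hat f_\theta-f_0\|-\sqrt B\big|\le\sqrt N+w_n/2\qquad(\theta\in\Hn).
\end{equation}
Under $\Pi_\theta(\cdot|Y)$, the variable $n\|f-\hat f_\theta\|^2$ has mean $N$ and variance $2\tr S_\theta^2\le2N$. As $|\sqrt x-\sqrt N|\le|x-N|/\sqrt N$, Chebyshev's inequality yields
\begin{equation}\label{eq:fixed2}
\Pi_\theta\big(\big|\sqrt n\|f-\hat f_\theta\|-\sqrt N\big|\ge z\,\big|\,Y\big)\le2/z^2.
\end{equation}
This proves the empirical Bayes case, with $\theta_1=\theta_2=\hat\theta_n$. The hierarchical case is completed in Appendix \ref{app:hb}.
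\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:gevrey}}\label{app:main}

Here $f_0$ is fixed. Let $n'\ge n$ and $\theta\in\Hn\subset\mathcal H_{n'}$. Use the minimizer of \eqref{eq:var} at level $n$ as a competitor at level $n'$, and use the concavity of $D_n$ in $n$, whose derivative is $N_n/n$. This gives the basic inequality
\begin{equation}\label{eq:key}
\phi_{n'}\le F_{n'}(\theta)\le F_n(\theta)+\Big(\frac{n'}n-1\Big)\{B_n(\theta)+N_n(\theta)\}.
\end{equation}
In particular $\phi_{n'}\le(n'/n)\phi_n$.

\subsection{Proof of Theorem \ref{thm:main}}
We first show that
\begin{equation}\label{eq:growth}
\limsup_n\frac{\log\phi_n}{\log n}=\gamma.
\end{equation}
For $0<s<\beta$ we have $f_0\in H^s$, so Lemma \ref{lem:upper} applies with $2s/d$ in place of $\sigma$. Letting $s\uparrow\beta$ proves the upper bound.

Suppose that $\phi_n\le n^{\gamma'}$ for all large $n$, where $0<\gamma'<\gamma$. Let $\theta$ minimize $F_n$, let $v$ be the minimizer in \eqref{eq:var}, and put $h_n=Uv$. Then $\|f_0-h_n\|^2\le n^{\gamma'-1}$. Also $a\lesssim n^{\gamma'}$ by Lemma \ref{lem:adm}(ii). So for every integer $k$,
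\[
\|h_n\|_{H^k}^2\le\phi_n\sup_x(1+x)^{2k/d}\lambda_\theta(x)\le C_kn^{2+2k\gamma'/d}.
\]
For $0<s<k$ we have $\|h\|_{H^s}\le C\|h\|^{1-s/k}\|h\|_{H^k}^{s/k}$. For (S) this is H\"older's inequality. For (K) one first applies an extension operator from the cube that is bounded on both $L_2$ and $H^k$ \cite[Chapter VI, Theorem 5]{St70}. Therefore
\[
\|h_{2n}-h_n\|_{H^s}^2\lesssim n^{(\gamma'-1)(1-s/k)+2s/k+2s\gamma'/d}.
\]
Since $\gamma'<\gamma$, we can choose $\beta<s<d(1-\gamma')/(2\gamma')$. The exponent is then negative for large $k$, so $h_{2^j}$ converges in $H^s$. Its limit is $f_0$, contradicting $s>\beta(f_0)$. This proves \eqref{eq:growth}.

Next we select the noise levels, in the manner of P\'olya peaks. Fix $0<\gamma'<\gamma$ and $t>1$. By \eqref{eq:growth} the sequence $\phi_n/n^{\gamma'}$ is unbounded. Thus there are infinitely many $n'$ at which it exceeds one and all its earlier values. For these put $n=\lfloor n'/t\rfloor$. Along the resulting sequence,
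\[
\phi_{n'}\ge(n'/n)^{\gamma'}\phi_n,\qquad
\phi_n\ge(n/n')\phi_{n'}\gtrsim n^{\gamma'}.
\]
The sequence is therefore admissible, and $\omega_n+w_n^2=o(\phi_n/\log n)$.

Uniformly on $\Mn$ we have $F=(1+o(1))\phi_n$ and $N=o(\phi_n)$. Hence \eqref{eq:key} gives
\[
B\ge(q-o(1))\phi_n,\qquad q=\frac{t^{\gamma'}-1}{t-1}\in(0,1).
\]
Since $B+D\le F$, it follows that $D\le(1-q+o(1))\phi_n$. By \eqref{eq:growth} and Lemma \ref{lem:adm}(ii), $\Lambda\ge(1-\gamma-o(1))\log n$. Lemma \ref{lem:trace} now yields
\[
N\le\frac{1-q+o(1)}{\kappa(1-\gamma)}\,\frac{\phi_n}{\log n}.
\]
Apply Proposition \ref{prop:red} with $\theta_1$. Along the selected sequence, with probability tending to one,
\[
\frac{\|\hat f-f_0\|^2}{r_\alpha^2\log n}\ge\frac{\kappa(1-\gamma)q}{1-q}-o(1).
\]
As $\gamma'\uparrow\gamma$ and $t\downarrow1$ we have $q\to\gamma$, so the constant on the right tends to $\kappa\gamma=c_\beta^2$. For a suitable fixed choice it exceeds $\limsup_nL_n^2/\log n$, and then the coverage tends to zero along the sequence.\qed

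\subsection{Proof of Theorem \ref{thm:gevrey}}
We may assume $f_0\ne0$. By Lemma \ref{lem:upper}, $\phi_n\le n^{1-\varepsilon}$ for some $\varepsilon>0$ and all large $n$. Consider those $n$ with $\phi_n\ge(\log n)^{2d+3}$. If there are infinitely many, they form an admissible sequence. Along it, Lemmas \ref{lem:trace} and \ref{lem:adm}(ii) give $a+N\lesssim\phi_n/\log n$ whenever $F\le2\phi_n$. Hence also $\Delta_n+w_n^2\lesssim\phi_n/\log n$.

For all large such $n$, the coverage event meets the event of Proposition \ref{prop:red}. So some $\theta_1\in\Mn$ satisfies $\sqrt B\le(L+1)(\sqrt N+w_n)$, and \eqref{eq:key} gives
\[
\phi_{2n}\le(1+C/\log n)\phi_n.
\]
For the remaining $n$ we have $\phi_{2n}\le2(\log n)^{2d+3}$. Induction along $n=2^j$ shows that $\phi_{2^j}=O(j^K)$ for some $K\ge2d+3$.

At the minimizer of $F_{2^j}$ we thus have $\max(I,\omega_n)\le Cj^K$. Lemma \ref{lem:lower} with $x=Cj^K$ and $\delta=1$ gives $\tau_{\chi f_0}(2Cj^K)\lesssim j^K2^{-j}$. Since the tail is monotone, the theorem holds with any exponent below $1/K$.\qed

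\section{Proofs of Proposition \ref{prop:size} and Theorems \ref{thm:ssneg} and \ref{thm:sspos}}\label{app:selfsim}

\subsection{Orders of magnitude}
Let $f_0$ run through a class of exact order $\beta$, and let $F_n(\theta)\le2\phi_n$. By Lemmas \ref{lem:upper} and \ref{lem:adm}(ii), we have $\phi_n\lesssim\Psi_n$, $\Lambda\ge(1-\gamma-o(1))\log n$ and $I\lesssim k_n$.

We apply Lemma \ref{lem:lower} twice with $\delta=1$. For $x=\max(I,\omega_n)$, which tends to infinity, it gives $nx^{-\sigma}\lesssim Q\lesssim nk_n^{-\sigma}$. Hence $I\asymp k_n$. For $x=2I$ we have $n\lambda_\theta(x)\to0$, and it gives $B\gtrsim\Psi_n$. Consequently
\begin{equation}\label{eq:orders}
N\sim I\asymp k_n,\qquad B\asymp\phi_n\asymp\Psi_n.
\end{equation}
The sequence is admissible and $w_n^2=o(k_n)$. Proposition \ref{prop:size} now follows from Proposition \ref{prop:red}. The latter also shows that, with probability tending to one,
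\begin{equation}\label{eq:sandwich}
(1-o(1))\min_{\Mn}\frac BN\le\frac{\|\hat f-f_0\|^2}{r_\alpha^2}\le(1+o(1))\max_{\Mn}\frac BN.
\end{equation}

\subsection{The constants}
Let the class be $(\beta,m,M)$-self-similar, and choose a cut-off with $\chi f_0=f_0$. By \eqref{eq:sandwich}, the first assertions of both theorems follow if all limit points of $B/(N\log n)$, along sequences $\theta\in\Mn$, lie in $[\underline c^{\,2},\overline c^{\,2}]$.

Put $G_n(y)=k_n^\sigma\tau_{f_0}(yk_n)$. By Helly's theorem and \eqref{eq:orders}, we may pass to a subsequence along which $G_n\to G$ pointwise on $(0,\infty)$ and $I/k_n\to y_*\in(0,\infty)$. By \eqref{eq:selfsim} and its sum over dyadic blocks,
\begin{equation}\label{eq:G}
G(y)=\int_y^\infty h(z)\,dz,\qquad mz^{-1-\sigma}\le h(z)\le Mz^{-1-\sigma}.
\end{equation}

Apply Lemma \ref{lem:lower} with $x=(1+\delta)y_*k_n$, for which $n\lambda_\theta(x)\to0$, and let $\delta\downarrow0$. This gives $\liminf B/\Psi_n\ge G(y_*)$. Lemma \ref{lem:trace} and the lower bound on $\Lambda$ give $\liminf D/\Psi_n\ge y_*$. On the other hand $B+D\le(1+o(1))\phi_n$, and Lemma \ref{lem:upper} gives
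\[
\limsup\phi_n/\Psi_n\le\inf_{y>0}\{G(y)+y\}.
\]
It follows that $y_*$ minimizes $G(y)+y$ and that $B/\Psi_n\to G(y_*)$. Since $1-\gamma=\sigma\gamma$,
\begin{equation}\label{eq:limit}
\frac B{N\log n}\to c_\beta^2\,\frac{\sigma G(y_*)}{y_*}.
\end{equation}

By \eqref{eq:G}, $G(y)+y$ is strictly decreasing for $y<m^\gamma$ and strictly increasing for $y>M^\gamma$. Hence $m^\gamma\le y_*\le M^\gamma$. This gives the lower bound
\[
\sigma G(y_*)/y_*\ge my_*^{-1-\sigma}\ge m/M.
\]
Comparison with $y=M^\gamma$ gives $G(y_*)+y_*\le(1+1/\sigma)M^\gamma$, and so
\[
\sigma G(y_*)/y_*\le(1+\sigma)(M/m)^\gamma-\sigma=\overline c^{\,2}/c_\beta^2.
\]

\subsection{Sharpness}
Consider (S). If $m=M$, the second assertions of the theorems follow from the first ones, so let $m<M$. For a nonincreasing $h$ obeying the bounds in \eqref{eq:G}, put
\[
f_{0,i}^2=k_n^{-1-\sigma}h(i/k_n).
\]
These signals belong to $\Theta_s^\beta(m,M)$, and $G_n(y)\to\int_y^\infty h$. If $G(y)+y$ has a unique minimizer $y_*$, then by \eqref{eq:sandwich} the ratio $\|\hat f-f_0\|^2/(r_\alpha^2\log n)$ converges in probability to the right side of \eqref{eq:limit}.

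First fix $y_0\in(m^\gamma,M^\gamma)$. Let $h(z)=Mz^{-1-\sigma}$ for $z<y_0$ and $h(z)=mz^{-1-\sigma}$ otherwise. The unique minimizer is $y_0$, and $\sigma G(y_0)/y_0=my_0^{-1-\sigma}$ tends to $m/M$ as $y_0\uparrow M^\gamma$. This completes the proof of Theorem \ref{thm:ssneg}.

Next fix $\eta\in(0,1)$ and let
\[
h(z)=\min\big\{Mz^{-1-\sigma},\ \max\{mz^{-1-\sigma},1-\eta\}\big\}.
\]
The unique minimizer is $y_*=m^\gamma$. As $\eta\downarrow0$ we have $G(y_*)\to M^\gamma-m^\gamma+M^\gamma/\sigma$, so the right side of \eqref{eq:limit} tends to $\overline c^{\,2}$. This completes the proof of Theorem \ref{thm:sspos}.\qed

\section{Proof of Theorem \ref{thm:pt}}\label{app:pt}

All constants in this proof are uniform over $\Theta$. Write $\tau=\tau_{f_0}$. By \eqref{eq:pt}, $\tau(\rho x)\le(1-1/L_0)\tau(x)$ for $x\ge x_0$. Iterating, we find $\sigma>0$ with
\begin{equation}\label{eq:decay}
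\tau(tx)\le Ct^{-\sigma}\tau(x)\qquad(t\ge1,\ x\ge x_0).
\end{equation}
Lemma \ref{lem:upper} thus gives $\phi_n\le n^{1-\varepsilon}$ for some $\varepsilon>0$.

Let $F_n(\theta)\le2\phi_n$. By Lemma \ref{lem:adm}(ii), $\Lambda\asymp\log n$ and $a\lesssim n^{1-\varepsilon}$; in particular $I\to\infty$. Lemma \ref{lem:lower}, with a cut-off such that $\chi f_0=f_0$, gives
\begin{equation}\label{eq:tailQ}
\tau(2x)\le CQ_n(\theta)\max\{\lambda_\theta(x),1/n\}\qquad(x\ge\omega_n).
\end{equation}
If $\tau(x)\ge x^{-K}$ is assumed, the choice $x=\max(I,\omega_n)$ shows that $I$ is at least a positive power of $n$. The same is then true of $a$ and $\phi_n$. So in all cases the sequence is admissible and $a\ge\omega_n$.

We show that multiplying $a$ by a large constant essentially halves $Q$. By \eqref{eq:decay} and \eqref{eq:tailQ}, we can fix $t\ge2$ with $n\tau(tI)\le Q_n(\theta)/4$. Put
\[
\theta'=(a',b')=\big(2^{1/p}ta,\ \max(b,1)\big),\qquad z(x)=(gx/a')^p.
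\]
Then $\theta'\in\Hn$ for large $n$, and $1/\lambda_{\theta'}(x)=(a'/b')e^{z(x)}$. For $ta\le x\le tI$, \eqref{eq:tailQ} gives
\[
\tau(x)\le\tau(2x/t)\le CQ_n(\theta)\lambda_\theta(x/t)=CQ_n(\theta)\frac ba\,e^{-2z(x)}.
\]

Use $v=1_{\nu\le tI}U^*f_0$ in \eqref{eq:var} for $\theta'$. Split the integral into the region $z(\nu)\le j_0$ and the shells $j<z(\nu)\le j+1$, $j\ge j_0$. If $j_0\ge g^p$, the inner edge of every nonempty shell lies in $[ta,tI]$. Hence
\[
Q_n(\theta')\le n\tau(tI)+a'e^{j_0}\|f_0\|^2+CtQ_n(\theta)\sum_{j\ge j_0}e^{1-j}
\le\tfrac12Q_n(\theta)+C'a
\]
for a sufficiently large constant $j_0$. Also $D_n(\theta')\lesssim a(\log n)^{1+1/p}\lesssim I\log n$ by Lemma \ref{lem:trace}. For $\theta\in\Mn$ we conclude that
\[
\phi_n\le F_n(\theta')\le(\tfrac12+o(1))\phi_n+CI\log n.
\]
Thus $\phi_n\lesssim N\log n$ and $N\to\infty$, uniformly on $\Mn$.

Finally apply Proposition \ref{prop:red} with $\theta_2$. With probability tending to one,
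\[
n\|\hat f-f_0\|^2\le2\phi_n\lesssim N_n(\theta_2)\log n\lesssim nr_\alpha^2\log n,
\]
which proves the theorem.\qed

\section{Proof of Theorem \ref{thm:mod}}\label{app:mod}

On $\mathcal E_n$ we have $\hat\theta_n\in\Mn$, so \eqref{eq:orders} gives $\hat a_n\asymp k_n(\log n)^{-1/p}$. Hence $\log\hat a_n/\log n=\gamma+O(\log\log n/\log n)$, and
\[
(\log n)^{\log\hat a_n/\log n}\sim(\log n)^\gamma.
\]
So $\tilde\theta=(\tilde a_n,1)$ belongs to $\Hn$ for large $n$. At this value $N\sim I\asymp tn^\gamma$, with constants free of $t$. Lemma \ref{lem:upper} with $\delta=1/2$ gives
\[
B\le Q\le CnI^{-\sigma}+O(\tilde a_n)\le(C't^{-1-\sigma}+o(1))N.
\]
The bounds \eqref{eq:noise} and \eqref{eq:fixed2} hold for all $\theta\in\Hn$, and so for $\tilde\theta$. They give
\[
\sqrt n\|\hat f_{\tilde\theta}-f_0\|\le\sqrt B+\sqrt N+C\sqrt{\log n},\qquad
\sqrt n\,r_\alpha=\sqrt N+O(1).
\]
Both assertions follow.\qed

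\section{Proofs for the hierarchical Bayes procedure}\label{app:hb}

We complete the proof of Proposition \ref{prop:red}. Let $K$ be a large constant, and take the corresponding event $\mathcal E_n$ from Lemma \ref{lem:noise}. On it $\ell_n$ is Lipschitz with constant $n^C$. By Assumption \ref{ass} with $\varepsilon=n^{-C}$,
\[
\int e^{\ell_n}d\varpi\ge\exp\{\ell_n(\theta^*)-c_0a^*-C'\log n\}.
\]
Taking $C_1$ large in \eqref{eq:level}, we get
\begin{equation}\label{eq:conc}
\varpi(\Mn^c|Y)\le n^{-K}\qquad\text{on }\mathcal E_n.
\end{equation}

This alone does not bound the radius from above, since the means $\hat f_\theta$, $\theta\in\Mn$, could be far apart. We control their spread,
\[
\Xi=n\int\|\hat f_\theta-\hat f\|^2\,\varpi(d\theta|Y),
\]
by Gaussian integration by parts, as in \cite{St81}.

Let $\bar K$, $\Sigma_\theta$ and $X$ be as in the proof of Lemma \ref{lem:noise}, and use coordinates in an orthonormal eigenbasis of $\bar K$. We have
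\[
\frac{\partial\ell_n(\theta)}{\partial Z_i}=\sqrt n\,\hat f_{\theta,i},\qquad
\frac{\partial\hat f_{\theta,i}}{\partial Z_i}=\frac{(S_\theta)_{ii}}{\sqrt n}.
\]
Differentiating $\hat f_i=\int\hat f_{\theta,i}\,\varpi(d\theta|Y)$ gives
\[
\sqrt n\,\frac{\partial\hat f_i}{\partial Z_i}
=\int\big\{(S_\theta)_{ii}+n(\hat f_{\theta,i}-\hat f_i)^2\big\}\,\varpi(d\theta|Y).
\]
Both $\hat f_i$ and this derivative are bounded by polynomials in $\|X\|$, so $E_0\,\partial\hat f_i/\partial Z_i=E_0Z_i\hat f_i$.

Now $\hat f_\theta=\bar K^{1/2}\Sigma_\theta(\bar K^{1/2}f_0+n^{-1/2}X)$. Hence the partial sums of $\sqrt n\sum_iZ_i\hat f_{\theta,i}$ are bounded by $n^C(1+\|X\|^2)$, uniformly in $\theta$. They converge to $\sqrt n\langle Z,f_0\rangle-\mathbb W+N+\mathbb V$. Sum over $i$, using monotone convergence on one side and dominated convergence on the other. The terms $N$ cancel, and we obtain
\[
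E_0\Xi=E_0\int(\mathbb V-\mathbb W)\,\varpi(d\theta|Y).
\]
On $\mathcal E_n$, the part of the integral over $\Mn$ is at most $C\sqrt{\phi_n\log n}$ by \eqref{eq:noise}. The rest has expectation $o(1)$ if $K$ is large, by \eqref{eq:conc}, the moment bound of Lemma \ref{lem:noise} and the Cauchy--Schwarz inequality. Thus $E_0\Xi\lesssim\sqrt{\phi_n\log n}=o(w_n^2)$.

By Markov's inequality and \eqref{eq:conc}, the compact set
\[
\mathcal G=\{\theta\in\Mn:\sqrt n\|\hat f_\theta-\hat f\|\le w_n/2\}
\]
has posterior mass tending to one in probability. Let $\theta_1$ maximize and $\theta_2$ minimize $N_n$ on $\mathcal G$. Then \eqref{eq:red1} follows from \eqref{eq:fixed1}. By \eqref{eq:fixed2} and the triangle inequality,
\[
\Pi\big(\sqrt n\|f-\hat f\|\le\sqrt{N_n(\theta_1)}+w_n\,\big|\,Y\big)\ge\varpi(\mathcal G|Y)(1-8/w_n^2).
\]
By Anderson's lemma, a Gaussian measure gives a ball of fixed radius the most mass when the ball is centered at the mean. Therefore
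\[
\Pi\big(\sqrt n\|f-\hat f\|\le\sqrt{N_n(\theta_2)}-C\,\big|\,Y\big)\le\varpi(\mathcal G^c|Y)+2/C^2.
\]
Choosing $C$ with $2/C^2<1-\alpha$ proves \eqref{eq:red2}.\qed

\section{Technical lemmas}\label{app:tech}

Lemma \ref{lem:trace} is an estimate of Szeg\H o type, and we prove it by Jensen's inequality for traces, in the spirit of \cite{Ber}. For a fixed length scale, the orders of the corresponding worst-case quantities for Gram matrices were found in \cite{JAT}. Here we need leading constants, uniformly in the scale.

\begin{proof}[Proof of Lemma \ref{lem:trace}]
Let $\varphi(x)$ be $x/(1+x)$ or $\log(1+x)$. Both are increasing, concave, subadditive and bounded by $x$. Put $J=\int_0^\infty\varphi(n\lambda_\theta(x))\,dx$. By \eqref{eq:profile}, the substitution $x=Iy$ and dominated convergence, we have respectively
\[
J\sim I\qquad\text{and}\qquad J\sim I\Lambda\int_0^1(1-y^p)\,dy=\kappa I\Lambda.
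\]
For (S), monotonicity gives $J-\varphi(e^\Lambda)\le\tr\varphi(nK_\theta)\le J$. This suffices because $I\to\infty$. For (K) it is enough to show that, for every $\delta>0$,
\begin{equation}\label{eq:szego}
J\le\tr\varphi(nK_\theta)\le(1+\delta)J+C_\delta(\log n)^{2d+1}.
\end{equation}
Write $s(\xi)=\lambda_\theta(\nu(\xi))$. This function is radially decreasing and at most $n$, and $J=\int\varphi(ns(\xi))\,d\xi$.

For the lower bound, let $(e_j)$ be an orthonormal eigenbasis of $K_\theta$. The eigenvalues are $\int s|U^*e_j|^2$, and each $|U^*e_j|^2$ is a probability density. By Parseval's identity on $T$, $\sum_j|U^*e_j(\xi)|^2=1$ for every $\xi$. Jensen's inequality gives
\[
\tr\varphi(nK_\theta)\ge\sum_j\int\varphi(ns)|U^*e_j|^2=J.
\]

For the upper bound, fix $\eta\in(0,1)$ and let $T'$ be the cube of side $1+\eta$ concentric with $T$. Choose $\chi$ with $1_T\le\chi\le1_{T'}$ satisfying \eqref{eq:cutoff}. Let $K'$ be the operator on $L_2(T')$ with kernel $\chi(x)K(x,y)\chi(y)$, where $K$ is given by the formula \eqref{eq:kernel}. Since $K_\theta$ is a compression of $K'$, the min-max principle gives $\tr\varphi(nK_\theta)\le\tr\varphi(nK')$.

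Let $e_j'$, $j\in\mathbb Z^d$, be the Fourier basis of $L_2(T')$, with frequencies $\xi_j=j/(1+\eta)$. Splitting the integral at $|\xi-\xi_j|=\eta|\xi_j|$, we find
\[
\langle e_j',K'e_j'\rangle=(1+\eta)^{-d}\int s(\xi)|\mathcal F\chi(\xi-\xi_j)|^2d\xi
\le s((1-\eta)\xi_j)+Cne^{-c|j|^{1/2}}.
\]
By Jensen's inequality for the spectral measures of $K'$, and by subadditivity,
\[
\tr\varphi(nK')\le\sum_j\varphi\big(ns((1-\eta)\xi_j)\big)+\sum_j\varphi\big(Cn^2e^{-c|j|^{1/2}}\big).
\]
In the second sum, the $O(\log^{2d}n)$ terms with $|j|\le C'\log^2n$ are each $O(\log n)$. The other terms add up to $O(1)$ if $C'$ is large. In the first sum, for all but $C_\eta$ indices $j$, every $y$ in the unit cube centered at $j$ satisfies $(1-\eta)|y|\le|j|$. Comparison with an integral bounds this sum by
\[
\{(1+\eta)/(1-\eta)^2\}^dJ+C_\eta'\log n.
\]
Taking $\eta$ small proves \eqref{eq:szego}.
\end{proof}

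\begin{lemma}\label{lem:noise}
There is $C_0$ such that $E_0\sup_{\Hn}(|\mathbb V|+|\mathbb W|)^2\le n^{C_0}$ for large $n$. For every $K>0$ there are a constant $C$ and events $\mathcal E_n$ with $P_0(\mathcal E_n^c)\le n^{-K}$ for large $n$, on which $\ell_n$ is Lipschitz with constant $n^C$ and, for all $\theta\in\Hn$,
\begin{gather*}
|\mathbb W|\le C\sqrt{(B+1)\log n},\qquad
|\mathbb V|\le C\big(\sqrt{N\log n}+\log n\big),\\
\|S_\theta Z\|\le\sqrt N+C\sqrt{\log n}.
\end{gather*}
\end{lemma}
\begin{proof}
On $\Hn$ we have
\[
\lambda_\theta(x)+|\nabla_\theta\lambda_\theta(x)|\le\bar\lambda(x):=Cn\exp\{-(gx/n)^p/2\}.
\]
The operator $\bar K=U\bar\lambda(\nu)U^*$ is injective and has trace $O(n^2)$. Moreover $0\le K_\theta\le\bar K$ and $\pm(K_\theta-K_{\theta'})\le|\theta-\theta'|\bar K$. Hence $K_\theta=\bar K^{1/2}J_\theta\bar K^{1/2}$, where the operators $J_\theta$ satisfy $\|J_\theta\|\le1$ and $\|J_\theta-J_{\theta'}\|\le|\theta-\theta'|$. From $S_\theta=nK_\theta-n^2K_\theta R_\theta K_\theta$ we get
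\[
S_\theta=\bar K^{1/2}\Sigma_\theta\bar K^{1/2},\qquad
\Sigma_\theta=nJ_\theta-n^2J_\theta\bar K^{1/2}R_\theta\bar K^{1/2}J_\theta.
\]
By the resolvent identity, the norm and the Lipschitz constant of $\Sigma_\theta$ are bounded by a fixed power of $n$. The same then holds for $N$, $B$ and $Q$. It holds for $D$ because $|D_n(\theta)-D_n(\theta')|\le n|\theta-\theta'|\tr\bar K$.

The vector $X=\bar K^{1/2}Z$ is a Gaussian element of $L_2(T)$ with $E_0\|X\|^2=O(n^2)$. We use the versions
\begin{gather*}
S_\theta Z=\bar K^{1/2}\Sigma_\theta X,\qquad
\langle Z,S_\theta Z\rangle=\langle X,\Sigma_\theta X\rangle,\\
\langle Z,S_\theta f_0\rangle=\langle X,\Sigma_\theta\bar K^{1/2}f_0\rangle.
\end{gather*}
The suprema and Lipschitz constants of $\mathbb V$ and $\mathbb W$ are then at most a fixed power of $n$ times $1+\|X\|^2+|\langle Z,f_0\rangle|$. This proves the moment bound. By Markov's inequality, it also shows that $\mathbb V$, $\mathbb W$ and $\ell_n$ are $n^C$-Lipschitz outside an event of probability $n^{-K}/2$.

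For fixed $\theta$ we have $\mathbb W\sim N(0,B)$. Also $\mathbb V$ is a centered weighted sum of independent $\chi_1^2$ variables, with weights in $[0,1]$ that add up to $N$. By \cite[Lemma 1]{LM},
\[
P_0\big(|\mathbb V|\ge2\sqrt{Nx}+2x\big)\le2e^{-x}.
\]
Apply this bound and the Gaussian tail bound, with $x$ a large multiple of $\log n$, on a grid in $\Hn$ whose mesh is a sufficiently large negative power of $n$. The grid has polynomially many points, and the Lipschitz bounds extend the inequalities for $\mathbb V$ and $\mathbb W$ to all of $\Hn$.

Finally, $S_\theta^2\le S_\theta$ and the injectivity of $\bar K$ give $\Sigma_\theta\bar K\Sigma_\theta\le\Sigma_\theta$. Hence $\|S_\theta Z\|^2\le N+\mathbb V$, which yields the last inequality.
\end{proof}

\end{document}
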